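\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The inviscid limit of the 2D viscous shallow water equations]{On the inviscid limit of the vacuum free boundary problem of the viscous Saint-Venant system in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

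\begin{abstract}
We prove that every smooth solution of the two-dimensional shallow water equations with a physical vacuum boundary is a limit of classical solutions of the viscous Saint-Venant system as the viscosity $\e$ tends to zero. The limit holds on every compact time interval on which the inviscid flow is smooth. No symmetry or smallness is assumed, and the bottom is any smooth surface. If the initial data are compatible with the viscous problem, the viscous solutions start from the same data. Otherwise they start from data that converge to the given ones.

The viscous solutions are uniformly Lipschitz and have two boundary layers, of widths $\e$ and $\sqrt\e$. The velocity converges at the sharp rates $\e|\log\e|^{1/2}$ in energy and $\sqrt\e$ uniformly. The shoreline is displaced by an explicit term of order $\e|\log\e|$, and the slope of the depth at the shoreline does not in general converge to its inviscid value.
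\end{abstract}
\maketitle

\section{Introduction}

We study the limit $\e\to0$ in the vacuum free boundary problem for the two-dimensional viscous Saint-Venant system
\begin{equation}\label{sv}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0&\text{in }\Omega(t),\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^2+2\rho\nabla B=\e\dv(\rho\,\bS(\nabla u))&\text{in }\Omega(t),\\
\rho>0&\text{in }\Omega(t),\\
\rho=0,\quad \mathcal V(\Gamma(t))=u\cdot n&\text{on }\Gamma(t).
\end{cases}
\end{equation}
Here $\rho$ is the depth, $u$ is the velocity, and $B\in C^\infty(\R^2)$ is the height of the bottom. The wet region $\Omega(t)$ is bounded by the shoreline $\Gamma(t)$, which moves with speed $\mathcal V$ along its inward unit normal $n$. The viscous stress is given by
\[
\bS(A)=\mu(A+A^T)+\lambda(\tr A)\mathbb I_2,\qquad \mu>0,\quad \mu+\lambda>0,
\]
and we put $\nu=2\mu+\lambda$. The case $\mu=1$, $\lambda=0$, $B=0$ is the problem posed by Li, Wang and Xin \cite{LWX2}. The case $\lambda=2\mu$ is the stress derived by Marche \cite{Ma} from the free surface Navier--Stokes equations.

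The initial region $\Omega$ is a smooth bounded domain with boundary $\Gamma$, and the initial depth satisfies the physical vacuum condition
\begin{equation}\label{pv}
\rho_0\in C^\infty(\overline\Omega),\qquad C^{-1}d\le\rho_0\le Cd,\qquad d(x)=\operatorname{dist}(x,\Gamma).
\end{equation}

For $\e=0$ and $B=0$, \eqref{sv} is the isentropic Euler system with adiabatic exponent $\gamma=2$. Its local theory with physical vacuum is due to Coutand and Shkoller \cite{CS} and Jang and Masmoudi \cite{JM}. Ifrim and Tataru \cite{IT} gave a theory at low regularity with a continuation criterion, and Shkoller and Sideris \cite{SS} constructed global solutions near affine motions.

For fixed $\e>0$, Li, Wang and Xin constructed local classical solutions in one dimension \cite{LWX1} and in two dimensions \cite{LWX2}. Global solutions with large data were then obtained by Xin, Zhang and Zhu \cite{XZZ} in one dimension and by Chen, Zhang and Zhu \cite{CZZ} in spherical symmetry. The two-dimensional theory of \cite{LWX2} absorbs the pressure into the dissipation, so it gives no lifespan independent of $\e$.

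For free surfaces at which the density stays positive, the inviscid limit was proved by Masmoudi and Rousset \cite{MR} for incompressible fluids and by Mei, Wang and Xin \cite{MWX} for compressible ones. At a physical vacuum, \cite{CS} passes to the limit with an artificial viscosity. Results for physical viscosities $\e\rho^\delta$ are recent. Hu, Xin and Yuan \cite{HXY} treat spherically symmetric flows near affine motions with $\delta=\gamma$. Liu \cite{Liu} treats one-dimensional flows with $\delta>\gamma$. Zhang, Zhao and Zhu \cite{ZZZ} need no symmetry, but they assume $\delta>1$ and a sound speed in $H^3$, which excludes physical vacuum. To our knowledge, for classical solutions with a physical vacuum boundary, no limit with a physical viscosity was known without symmetry, and none was known for the Saint-Venant exponents $\delta=1$, $\gamma=2$.

These exponents bring a difficulty that is absent when $\delta\ge\gamma$. The viscous stress vanishes more slowly than the pressure at the shoreline. As observed in \cite{LWX2}, a classical solution with $\e>0$ must therefore satisfy
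\begin{equation}\label{bc}
\bS(\nabla u)n=0\quad\text{on }\Gamma(t).
\end{equation}
Inviscid flows do not satisfy \eqref{bc} in general, so $\nabla u$ and $\nabla\rho$ have boundary layers of size one. We prove the inviscid limit in spite of these layers and compute their effect on the flow. The precise statements are Theorems \ref{T1}--\ref{T3}.

\medskip
\underline{\emph{Methodology}.}
We work with the flow map $\eta$. The two components of \eqref{bc} are restored at different scales. The normal component is restored in a layer of width $\e$, where viscosity balances pressure. This layer is nonlinear and is governed by a Riccati equation. The tangential component is restored in a layer of width $\sqrt\e$, where viscosity balances inertia. Both layers have algebraic tails, and these produce the logarithms in the rates.

The main estimate is for the equation linearized at a flow that contains both layers. We replace $D\eta$ by a matrix $\tilde F$ from which the thin layer has been removed, and write the perturbation as $\tilde FY$. Up to terms controlled by the kinetic energy and the dissipation, the pressure then acts only through $\dv(\rho_0Y)$. This structure is preserved by Lie derivatives along fields tangent to $\Gamma$. We obtain conormal estimates of every order, uniformly in $\e$, with no estimate of the vorticity. Integrating the equation from the shoreline turns them into pointwise bounds. These bounds lose derivatives, but they allow finitely many Newton steps, which make the error smaller than any given power of $\e$. A contraction that loses powers of $\e$ and no derivatives then gives an exact solution.

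Several ingredients come from earlier work. The unknown $Y$ is a form of Alinhac's good unknown \cite{Al}, and Lie derivatives that preserve the divergence were used by Lindblad \cite{Lin}. Conormal norms are used as in \cite{MR,MWX} and, at a vacuum, \cite{GWW}. Integration of the momentum equation from the vacuum boundary is used in one dimension in \cite{Liu}. Closing an inviscid limit with a very accurate approximate solution is the method of \cite{GG}.

\medskip
\underline{\emph{Outline of the paper}.}
Section \ref{S2} states the results and Section \ref{S3} collects preliminaries. Section \ref{S4} constructs the layers. Sections \ref{S5} and \ref{S6} contain the energy and pointwise estimates for the linearized problem. Theorem \ref{T1} is proved in Sections \ref{S7} and \ref{S8}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S9}.

\section{Reformulation and Main Results}\label{S2}

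\subsection{Fixing the domain}
Let $\eta(t,\cdot):\overline\Omega\to\R^2$ be the flow map, and set
\[
F=D\eta,\qquad J=\det F,\qquad \nabla\phi=D\phi\,F^{-1},\qquad \rho=\rho_0/J,\qquad \Sigma=\e\rho\,\bS(\nabla\eta_t)-\rho^2\mathbb I_2 .
\]
It is useful to allow an initial time $t_0$ and a force $f\in C^\infty([t_0,T]\times\overline\Omega)$. We consider
\begin{equation}\label{lag}
\cN_\e(\eta):=\rho_0\big(\eta_{tt}+2(\nabla B)(\eta)-f\big)-\dv_x(\Sigma JF^{-T})=0,
\end{equation}
which is \eqref{sv} when $f=0$. A $C^k$ \emph{solution} is a map $\eta\in C^k([t_0,T]\times\overline\Omega)$ that satisfies \eqref{lag} and is an orientation preserving embedding at each time. It is \emph{classical} if $k\ge3$ and \emph{smooth} if $k=\infty$. Since $\Sigma$ vanishes on $\Gamma$, for every $\phi\in C^\infty(\overline\Omega)$ we have
\begin{equation}\label{weak}
\langle\cN_\e(\eta),\phi\rangle=\int_\Omega\rho_0\Big[\big(\eta_{tt}+2\nabla B-f\big)\cdot\phi+\e\bS(\nabla\eta_t):\nabla\phi-\rho\tr\nabla\phi\Big]dx .
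\end{equation}

Let $Z_0=\partial_t$. Let $Z_1,\dots,Z_m$ be smooth vector fields on $\overline\Omega$ that are tangent to $\Gamma$ and generate all such fields. We write $Z^\alpha$ for a product of $|\alpha|$ of these operators.

\subsection{Compatible data}
Given $(\eta,\eta_t)(t_0)$, equation \eqref{lag} determines all the derivatives $\eta_j^\e=\partial_t^j\eta(t_0)$ in the open set $\Omega$. They are polynomials in $\e$. We call the data \emph{compatible} if $\eta^\e_j\in C^\infty(\overline\Omega)$ for all $j$ and all small $\e>0$. This condition is necessary for smooth solutions with these data to exist for all small $\e$.

\subsection{Main result on the fixed domain problem}

\begin{theorem}\label{T1}
Assume \eqref{pv}. Let $\bar\eta$ be a smooth solution of $\cN_0(\bar\eta)=0$ on $[t_0,T]$ with compatible data at $t_0$, and let $k\ge3$. There are $\e_0,C>0$ such that, for $0<\e\le\e_0$, equation \eqref{lag} has a unique $C^k$ solution $\eta^\e$ on $[t_0,T]$ with the same data. It satisfies \eqref{bc} and, for $|\alpha|\le k$,
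\begin{equation}\label{main}
|Z^\alpha D\eta^\e|+|(D\eta^\e)^{-1}|\le C,\qquad |Z^\alpha(\eta^\e-\bar\eta)|\le\frac{C\e}{d+\sqrt\e}.
\end{equation}
\end{theorem}

\subsection{Main results on the vacuum free boundary problem}
Let $(\bar\rho,\bar u)$ be a smooth solution of \eqref{sv} with $\e=0$ on $[0,T]$. Denote its data by $(\rho_0,u_0)$, its flow map by $\bar\eta$ and its shoreline by $\bar\Gamma(t)$, and assume \eqref{pv}. Depths are extended by zero, and $\bar u$ is extended smoothly to the plane.

\begin{theorem}\label{T2}
For all small $\e>0$ there are classical solutions $(\rho^\e,u^\e,\Omega^\e(t))$ of \eqref{sv} on $[0,T]$ such that, uniformly in $t$ and $\e$,
\begin{gather*}
\|\nabla u^\e\|_{L^\infty(\Omega^\e(t))}+\|\nabla\rho^\e\|_{L^\infty(\Omega^\e(t))}\le C,\qquad |\nabla\rho^\e|\ge C^{-1}\ \text{ on }\partial\Omega^\e(t),\\
\|\rho^\e-\bar\rho\|_{L^\infty(\R^2)}\le C\e|\log\e|,\qquad \|u^\e-\bar u\|_{L^\infty(\Omega^\e(t))}\le C\sqrt\e .
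\end{gather*}
If $(\rho_0,u_0)$ is compatible, they are the unique classical solutions with initial data $(\rho_0,u_0)$.
\end{theorem}

Let $\tau$ be a unit tangent and $n$ the inward unit normal of $\bar\Gamma(t)$. The quantities
\[
g_n=n\cdot\bS(\nabla\bar u)n,\qquad g_\tau=\tau\cdot\bS(\nabla\bar u)n,\qquad \varpi=n\cdot\partial_\tau\bar u
\]
are regarded as functions on $[0,T]\times\Gamma$ by composition with $\bar\eta$. The first two measure the failure of \eqref{bc}. The third is the rate at which the shoreline turns.

\begin{theorem}\label{T3}
There are a smooth function $A_0>0$ on $\Gamma$ and a smooth solution $\kappa$ of
\begin{equation}\label{kappa}
\partial_t\kappa+(\tau\cdot\partial_\tau\bar u-n\cdot\partial_n\bar u)\kappa=g_\tau\quad\text{on }[0,T]\times\Gamma,
\end{equation}
with $A_0=1$ and $\kappa|_{t=0}=0$ for compatible data, such that the solutions of Theorem \ref{T2} and their flow maps $\eta^\e$ have the following properties. The error terms are uniform in $t\in[0,T]$ and $x\in\Gamma$.

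\emph{(i)} The velocity satisfies
\[
\|\sqrt{\rho^\e}(u^\e-\bar u)\|_{L^2}=\e\Big(\frac{|\log\e|}2\int_{\bar\Gamma(t)}\kappa^2|\nabla\bar\rho|\,dl\Big)^{1/2}+O(\e).
\]
If $\kappa(t,\cdot)\not\equiv0$, then $\|u^\e-\bar u\|_{L^\infty(\Omega^\e(t))}\ge c(t)\sqrt\e$ for small $\e$, with $c(t)>0$.

\emph{(ii)} The signed distance from $\eta^\e(t,x)$ to $\bar\Gamma(t)$, counted positive on the wet side, is
\[
\frac{g_n-\varpi\kappa}{2|\nabla\bar\rho|}\,\e|\log\e|+O\big(\e|\log\e|^{1/2}\big).
\]

\emph{(iii)} The slopes at the shoreline satisfy
\[
\frac{|\nabla\rho^\e|(t,\eta^\e(t,x))}{|\nabla\bar\rho|(t,\bar\eta(t,x))}=A_0(x)\exp\Big(\frac2\nu\int_0^tg_n\,dt'\Big)+O(\sqrt\e).
\]
\end{theorem}

\subsection{Remarks}

\begin{remark}
Compatibility is restrictive, but it involves only the Taylor series of the data along $\Gamma$. It holds if $u_0$ and $\nabla(\rho_0+B)$ vanish there to infinite order, because still water solves \eqref{sv} for every $\e$. This covers the run-up problem, in which an arbitrary offshore disturbance approaches a beach of any shape through water at rest. The proofs are unchanged if the plane is replaced by $\mathbb T\times\R$. For $B=0$ and the slab $\mathbb T\times(0,1)$ of \cite{LWX2}, the data are compatible if $\nabla u_0$ and $\nabla^2\rho_0$ vanish to infinite order on $\Gamma$.
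\end{remark}

\begin{remark}
Theorems \ref{T2} and \ref{T3} need no compatibility, but without it the viscous data depend on $\e$. We do not prove a uniform lifespan for viscous solutions that start from fixed incompatible data. Such solutions also have an initial layer.
\end{remark}

\begin{remark}
By \eqref{kappa}, the two rates for the velocity are attained unless $g_\tau\equiv0$. By (iii), the slope fails to converge to the inviscid slope unless $g_n\equiv0$.
\end{remark}

\begin{remark}
The Lagrangian equations in \cite{LWX2} are written for the stress $\rho\nabla u$. We keep the symmetric stress and use no earlier existence theorem for the viscous problem.
\end{remark}

\section{Preliminaries}\label{S3}

Until the end of Section \ref{S8}, $\bar\eta$ is as in Theorem \ref{T1} and $\e$ is small.

\subsection{Notations}
Near each component of $\Gamma$ choose positively oriented coordinates $(s,d)$ with $s\in\mathbb T$. The density of $\rho_0dx$ in these coordinates is $d\cdot a(s,d)$ with $a>0$ smooth. Hence $y=(2\int_0^d r\,a(s,r)\,dr)^{1/2}$ is smooth and comparable to $d$, and
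\[
\rho_0\,dx=y\,ds\,dy .
\]
Fix a small $y_0>0$ and call $\{y<3y_0\}$ the \emph{collar}. Extend $y$ smoothly to the rest of $\Omega$ with $3y_0\le y\le1$ there. Let $\chi(y)$ be a smooth cutoff, equal to $1$ for $y\le y_0$ and to $0$ for $y\ge2y_0$. In the collar we use $(s,y)$ as Lagrangian labels. This replaces $\rho_0$ by $y$, and multiplies $J$ and $\cN_\e$ by a fixed smooth positive function. The fields $Z_j$ may be replaced there by $\partial_t,\partial_s,y\partial_y$.

For a weight $w=w(y,\e)>0$ we write
\[
v=O(w)\quad\text{if}\quad |Z^\alpha v|\le C_\alpha w\ \text{ for \emph{every} }\alpha,\ \text{ with $C_\alpha$ independent of $\e$}.
\]
This notation is compatible with products and with composition with smooth functions. Moreover $\partial_yO(w)=O(w/y)$ and $\int_0^yO(w)=O(\int_0^yw)$. An expression $O(w)(v_1,v_2)$ is a linear combination of $v_1,v_2$ with coefficients $O(w)$. Constants in $\lesssim$ are independent of $\e$. A function is \emph{flat} if it vanishes at $t_0$ with all its time derivatives. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and set
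\[
\|v\|_k=\sum_{|\alpha|\le k}\|Z^\alpha v\|_{L^2((t_0,T)\times\Omega)},\qquad \cD Y=\dv_x(\rho_0Y).
\]
The weights used throughout are
\[
h=\sqrt\e,\qquad W=\frac{\e}{y+h},\qquad \omega=\frac{\e(y+\e)}{(y+h)^3},\qquad L=1+|\log(y+\e)|.
\]
They satisfy
\begin{equation}\label{wts}
\e L\lesssim W\lesssim\omega\le1,\qquad W\le h,\qquad (y+h)\omega\le W,\qquad \e\omega\le(y+\e)W .
\end{equation}

\subsection{An equivalent form of the main equations}
Let $\perp$ be the rotation by $\pi/2$. In the collar put
\[
p=\eta_s,\qquad \ell=|p|,\qquad \tau=p/\ell,\qquad n=\tau^\perp,\qquad q=\eta_y=\sigma p+bn .
\]
Then $J=\ell b$, $J\nabla y=p^\perp$ and $J\nabla s=-q^\perp$. The identities $(\nabla\eta_t)p=p_t$ and $(\nabla\eta_t)q=q_t$ show that the $\tau\tau$, $nn$ and $\tau n$ entries of $\sym\nabla\eta_t$ are $\ell_t/\ell$, $b_t/b$ and $\ell\sigma_t/(2b)$. Therefore
\begin{gather}
\cN_\e(\eta)=y(\eta_{tt}+2\nabla B-f)-\partial_y\Phi-\partial_s\Psi,\qquad \Psi=-\Sigma q^\perp,\label{collar}\\
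\Phi=\Sigma p^\perp=\Big[\frac{\e y}{b}\Big(\nu\frac{b_t}b+\lambda\frac{\ell_t}\ell\Big)-\frac{y^2}{\ell b^2}\Big]n+\e y\,\frac{\mu\ell\sigma_t}{b^2}\,\tau .\label{flux}
\end{gather}
The pressure parts of the fluxes are $\Phi^P=-y^2J^{-2}p^\perp$ and $\Psi^P=y^2J^{-2}q^\perp$.

A bar marks a quantity computed from $\bar\eta$, and a star marks its value at $y=0$. With $g_n,g_\tau$ defined from $\bar\eta$ as in Section \ref{S2},
\begin{equation}\label{g}
g_n=\nu\frac{\partial_tb_*}{b_*}+\lambda\frac{\partial_t\ell_*}{\ell_*},\qquad g_\tau=\frac{\mu\ell_*\partial_t\sigma_*}{b_*},\qquad |\nabla\bar\rho|_*=\frac1{\ell_*b_*^2}.
\end{equation}

\begin{lemma}\label{Leuler}
Suppose that in the collar, or in its part $\{y\ge h\}$,
\begin{equation}\label{hyp}
\xi=O(W),\qquad \xi_y=O\big(W/(y+h)\big),\qquad n_*\cdot\xi_y=O(W).
\end{equation}
Write $\xi=\bar FY$ and $\varrho=-\bar J^{-1}\cD Y$. Then in the same region $\det D(\bar\eta+\xi)=\bar J+O(W)$ and
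\[
\cN_0(\bar\eta+\xi)=y\big(\bar FY_{tt}+2\bar F_tY_t+Df\,Y+2\bar\nabla\varrho\big)+O\big(yW^2/(y+h)\big).
\]
\end{lemma}

\begin{proof}
We have $\cN_0(\eta)=y(\eta_{tt}+2\nabla\rho+2\nabla B-f)$. The variation of the depth at a fixed point of the plane is $-\bar\nabla\cdot(\bar\rho\xi)=\varrho$. So the linear term is $y(\xi_{tt}+2\bar\nabla^2(\bar\rho+B)\xi+2\bar\nabla\varrho)$. Differentiating the equation for $\bar\eta$ gives $\bar F_{tt}+2\bar\nabla^2(\bar\rho+B)\bar F=Df$, which puts the linear term in the stated form.

The Jacobian of $\bar\eta+r\xi$ is $\bar J+r(\bar p^\perp\cdot\xi_y-\bar q^\perp\cdot\xi_s)+r^2\det D\xi$. Since $\bar p^\perp=\ell_*n_*+O(y)$, the coefficient of $r$ is $O(W)$. The coefficient of $r^2$ is $O(W^2/(y+h))$. Hence the second derivatives in $r$ of $\Phi^P$ and $\Psi^P$ are $O(y^2W^2/(y+h))$, and that of $y\nabla B$ is $O(yW^2)$. Taylor's formula completes the proof.
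\end{proof}

\subsection{Some weighted inequalities}
The Sobolev inequality on unit boxes in the variables $(t,s,\log y)$, together with the interior one, gives
\begin{equation}\label{sob}
|v|\lesssim y^{-1}\|y^{1/2}v\|_2 .
\end{equation}
Integration by parts in $y$ gives $\|v\|^2\lesssim\|y^{1/2}v\|(\|y^{1/2}v\|+\|y^{1/2}Dv\|)$, the interpolation inequality of \cite{LWX2}. Thus
\begin{equation}\label{V}
\|v\|_V^2:=\|(y+h)^{1/2}v\|^2+\e\|y^{1/2}Dv\|^2\lesssim\|y^{1/2}v\|^2+\e\|y^{1/2}Dv\|^2 .
\end{equation}
Let $V$ be the completion of $C^\infty(\overline\Omega)$ in this norm. The next inequality is known \cite{LG}. We include a proof to show that its constant is uniform.

\begin{lemma}\label{Lkorn}
If $\eta(t,\cdot)$ is bi-Lipschitz, then
\[
\|y^{1/2}D\phi\|\le C\big(\|y^{1/2}\sym\nabla\phi\|+\|y^{1/2}\phi\|\big),
\]
where $C$ depends on $\eta$ only through its bi-Lipschitz constant.
\end{lemma}

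\begin{proof}
Let $\phi\in C^\infty(\overline\Omega)$. We work on $\eta(t,\Omega)$, where $y$ is comparable to the distance to the boundary. It suffices to bound $c=\operatorname{curl}\phi$. Take a Whitney covering by discs $D_j$ of radii $r_j$, with a partition of unity $\chi_j$. Let $c_j$ be the average of $c$ against a smooth bump on $D_j$. Korn's inequality on a disc and an integration by parts give
\[
\|c-c_j\|_{L^2(D_j)}\lesssim\|\sym\nabla\phi\|_{L^2(D_j)},\qquad |c_j|\lesssim r_j^{-2}\|\phi\|_{L^2(D_j)} .
\]
For $\tilde c=\sum c_j\chi_j$ we have $\tilde c-c=\sum(c_j-c)\chi_j$ and $\nabla\tilde c=\sum(c_j-c)\nabla\chi_j$. Hence
\[
\int y|\tilde c-c|^2+\int y^3|\nabla\tilde c|^2\lesssim\int y|\sym\nabla\phi|^2 .
\]
Now apply Hardy's inequality $\int y\tilde c^2\lesssim\int y^3|D\tilde c|^2+\int_{y\ge y_0}\tilde c^2$ in $\Omega$.
\end{proof}

\subsection{A relaxation lemma}

\begin{lemma}\label{Lode}
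Let $c=O(1)$ and $c\ge c_0>0$. If $v$ is flat, smooth for $y>0$, and
\[
\e v_t+(cy+O(\e))v=O((y+\e)w),
\]
then $v=O(w)$.
\end{lemma}

\begin{proof}
Duhamel's formula gives $|v|\lesssim w\int_{t_0}^t(1+y/\e)e^{-c_0y(t-t')/\e}dt'\lesssim w$. By induction on $|\alpha|$, $Z^\alpha v$ solves the same equation with zero data and a right side bounded by $C_\alpha(y+\e)w$.
\end{proof}

\section{The Boundary Layers}\label{S4}

\subsection{The profiles}
By compatibility, the coefficients of the polynomials $\eta_j^\e$ are smooth on $\overline\Omega$. Borel's lemma, applied to $(\eta_j^\e-\eta_j^0)/\e$, gives a family $\vartheta=\vartheta^\e$, bounded in $C^\infty([t_0,T]\times\overline\Omega)$, such that
\[
\vartheta=\vartheta_t=0\ \text{ at }t_0,\qquad \cN_\e(\bar\eta+\e\vartheta)\text{ is flat}.
\]
At $y=0$ this residual equals $-\e b^{-1}\bS n$, by \eqref{collar}. Dividing by $\e$ and letting $\e\to0$, we see that $g_n$ and $g_\tau$ are flat.

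For the layer of width $\e$, define $\beta$ in the collar by
\begin{equation}\label{ric}
\e(\nu\beta_t+g_n\beta)=\frac{y}{\ell_*b_*}(1-\beta^2),\qquad \beta(t_0)=1 .
\end{equation}
The right side has the sign of $1-\beta$. So $\beta$ exists on $[t_0,T]$ and $C^{-1}\le\beta\le C$. The function $v=\beta-1$ is flat and satisfies
\[
\e\nu v_t+\Big(\e g_n+\frac{y(1+\beta)}{\ell_*b_*}\Big)v=-\e g_n .
\]
The proof of Lemma \ref{Lode} applies, with $2\beta$ in place of $1+\beta$ in the differentiated equations. It gives the first of the following estimates, and substitution in the equation gives the second:
\begin{equation}\label{beta}
\beta-1=O\Big(\frac\e{y+\e}\Big),\qquad \frac y\e(\beta-1)=-\frac{\ell_*b_*g_n}2+O\Big(\frac\e{y+\e}\Big).
\end{equation}
Set
\[
\xi^{\rm in}=-b_*n_*\int_y^{2y_0}\chi\,(\beta-1)\,dy'=O(\e L).
\]

For the layer of width $h$, let $\theta(t,s)$ solve
\begin{equation}\label{theta}
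\partial_t(\ell_*^2\theta_t)+(p_*\cdot\partial_sf|_{y=0})\,\theta=\ell_*g_\tau/b_*,\qquad \theta=\theta_t=0\text{ at }t_0 .
\end{equation}
Put $2\theta_1=\sigma_*-\sigma_*(t_0)-\theta$ and
\[
\varphi=\chi W\Big(\theta+\frac{h\theta_1}{y+h}\Big),\qquad \xi^{\rm sh}=\varphi\,\bar p .
\]
Then $\xi^{\rm sh}$ satisfies \eqref{hyp}, and the choice of $\theta_1$ gives
\begin{equation}\label{shbc}
\partial_t(\sigma_*+\varphi_y)=0\quad\text{at }y=0 .
\end{equation}
This corrector reproduces only the boundary condition and the tail of the layer. The rest of the layer is supplied by the first Newton step. Both correctors are flat, and we extend them by zero outside the collar. Our first approximation is
\[
\eta^{(0)}=\bar\eta+\e\vartheta+\xi^{\rm in}+\xi^{\rm sh}.
\]

\subsection{Admissible maps}
For $0<K=K(\e)\le1$ we write $\zeta\in\cX(K)$ if $\zeta$ is flat and
\[
\zeta=O(KW)\ \text{ in }\Omega,\qquad \zeta_y=O(K\omega),\quad n_*\cdot\zeta_y=O(KW)\ \text{ in the collar}.
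\]
A family $\eta$ is \emph{admissible} if $\eta-\eta^{(0)}\in\cX(1)$.

\begin{lemma}\label{Lgeom}
Let $\eta$ be admissible. For small $\e$ the maps $\eta(t,\cdot)$ are uniformly bi-Lipschitz, $F$ and $F^{-1}$ are $O(1)$, and in the collar
\begin{equation}\label{pb}
p=\bar p+O(W),\qquad b=\bar b+b_*(\beta-1)+O(W)\ge C^{-1}.
\end{equation}
Moreover there is a map $\tilde\eta$, smooth up to $\Gamma$, whose associated quantities satisfy
\begin{equation}\label{tilde}
\tilde F-F=O\Big(\frac\e{y+\e}\Big),\qquad \tilde F^{-1}=O(1),\qquad D\tilde F=O(h^{-1}),\qquad \rho_0\tilde\nabla^2\tilde\rho=O(y+h).
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat\eta=\eta-\xi^{\rm in}$. By \eqref{wts}, $\hat\eta-\bar\eta$ satisfies \eqref{hyp}, so $\hat J=\bar J+O(W)$. The two expansions in \eqref{pb} follow, because $\xi^{\rm in}_s=O(W)$, $\xi^{\rm in}_y=\chi b_*(\beta-1)n_*$ and $y(\beta-1)=O(\e)$. The lower bound holds because $b=b_*\beta+O(y+h)$, while $b-\bar b\to0$ uniformly where $y$ is bounded below.

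On a small half disc centred at a point of $\Gamma$, write $F$ in the frame $(\tau_*,n_*)$ of the centre. If the radius and $\e$ are small, $F$ is uniformly close to a fixed compact convex set of upper triangular matrices with positive diagonal. Its averages over segments are then uniformly invertible, so $\eta$ is uniformly bi-Lipschitz on the half disc. Away from $\Gamma$ we have $F-\bar F\to0$ uniformly. Pairs of points that are not close are handled by $|\eta-\bar\eta|\lesssim h$.

Define $\tilde\eta(t,s,y)=\hat\eta(t,s,y+\e\chi(y))$ in the collar and $\tilde\eta=\eta$ elsewhere. Since $\hat F=O(1)$, the shift changes $\hat F$ by $O(\e/(y+\e))$, and $D\xi^{\rm in}$ has the same size. Also $\tilde J=\bar J+O(W)$. Next, $\hat\eta_{yy}=O(h^{-1}+\omega/y)=O(h^{-1}(1+\e/y))$, which becomes $O(h^{-1})$ after the shift. The other second derivatives are $O(1)$. Finally $\tilde\rho=y/\tilde J$ and
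\[
\tilde\nabla\tilde\rho=\tilde J^{-1}(\tilde\rho_y\tilde p^\perp-\tilde\rho_s\tilde q^\perp).
\]
Here $\tilde J$, $\tilde\rho_y$ and $\tilde p$ are fixed smooth functions plus $O(W)$, and $\tilde\rho_s\tilde q=O(y)$. Thus $\tilde\nabla^2\tilde\rho=O(1+W/y)$.
\end{proof}

\subsection{The first residual}
For $0<M\le K\le1$ we write $R\in\cR(M,K)$ if $R=O(K(y+\e)W)$ and $R=R_1+R_2n_*$, where $R_1,R_2$ are flat, $R_2$ is a scalar supported in $\{y\le2y_0\}$, and
\[
\|(y+h)^{-1/2}R_1\|_k+\|R_2\|_k\le C_kM\e\quad\text{for all }k .
\]

\begin{proposition}\label{Pres}
$\cN_\e(\eta^{(0)})\in\cR(1,1)$.
\end{proposition}

\begin{proof}
The residual is flat, and it is $O(\e)$ where $y\ge y_0/2$. Put
\[
\fe=\frac{y+\e}{y+h}\Big(\frac h{y+h}+(y+h)^{1/2}\Big).
\]
Then $h+yL\lesssim\fe$, $\e\fe\lesssim(y+\e)W$ and $\int_0^1\fe^2(y+h)^{-1}dy\lesssim1$. So it suffices to show that
\begin{equation}\label{goal}
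\cN_\e(\eta^{(0)})=O(yW)\,n_*+O(\e\fe)\quad\text{for }y\le y_0 .
\end{equation}

Let $\eta'=\bar\eta+\xi^{\rm sh}$ and apply Lemma \ref{Leuler} with $Y=\varphi\partial_s$. We have $\varrho=O(yW)$, and hence $\bar\nabla\varrho=O(W)n_*+O(yW)$. Also $\varphi=W\theta+O(Wh/(y+h))$. By \eqref{theta},
\begin{equation}\label{r1}
\cN_0(\eta')=yW\,\frac{g_\tau}{b_*}\,\tau_*+O(yW)\,n_*+O(\e\fe).
\end{equation}

The difference $\eta^{(0)}-\eta'$ is $O(\e L)$ and its gradient is $O(\e/(y+\e))$. Hence $\Psi(\eta^{(0)})-\Psi^P(\eta')=O(\e y)$ and
\begin{equation}\label{r2}
\cN_\e(\eta^{(0)})=\cN_0(\eta')-\partial_y\big(\Phi(\eta^{(0)})-\Phi^P(\eta')\big)+O(\e\fe).
\end{equation}
For $\eta'$ we have $(p',b')=(p_*,b_*)+O(y+h)$. For $\eta^{(0)}$,
\[
p=p'+O(\e L),\quad b=b'+b_*(\beta-1)(1+O(y+h))+O(\e L),\quad \sigma=\sigma_*+\varphi_y+O(y+h).
\]
Substituting in \eqref{flux} and using \eqref{g} and \eqref{beta}, we get
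\[
\Phi(\eta^{(0)})-\Phi^P(\eta')=\frac{y}{b_*\beta^2}\Big[\e(\nu\beta_t+g_n\beta)-\frac{y(1-\beta^2)}{\ell_*b_*}\Big]n_*+\e y\frac{\mu\ell_*\partial_t(\sigma_*+\varphi_y)}{b_*^2\beta^2}\tau_*+O(\e y\fe).
\]
The bracket vanishes by \eqref{ric}. For $y\le h$ we have $\partial_t(\sigma_*+\varphi_y)=O(y/h)$ by \eqref{shbc}. For $y\ge h$, both $\varphi_y$ and $\beta-1$ are $O(h/y)$. In either case the right side equals
\[
\frac{\e y^2}{y+h}\,\frac{g_\tau}{b_*}\,\tau_*+O(\e y\fe).
\]
Its derivative in $y$ is $yWg_\tau b_*^{-1}\tau_*+O(\e\fe)$. Together with \eqref{r1} and \eqref{r2}, this proves \eqref{goal}.
\end{proof}

\section{Energy Estimates for the Linearized Problem}\label{S5}

Let $\eta$ be admissible and let $\cL$ be the derivative of $\cN_\e$ at $\eta$. By \eqref{weak},
\begin{gather}
\langle\cL\zeta,\phi\rangle=\int\rho_0\big[(\zeta_{tt}+2\nabla^2B\,\zeta)\cdot\phi+\e\bS(\nabla\zeta_t):\nabla\phi\big]+\int O(\e y)D\zeta\,D\phi+P_\eta(\zeta,\phi),\label{lin}\\
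P_\eta(\zeta,\phi)=\int\rho_0\rho\,\big[\tr\nabla\zeta\,\tr\nabla\phi+\tr(\nabla\zeta\nabla\phi)\big].\notag
\end{gather}

\begin{proposition}\label{Pen}
Let $\langle R,\phi\rangle=\int(R_1+R_2n_*)\cdot\phi+\int yG:D\phi$, where $R_1,R_2,G$ are flat and $R_2$ is supported in $\{y\le2y_0\}$. Suppose that
\[
\Lambda_k:=\|(y+h)^{-1/2}R_1\|_k+\|R_2\|_{k+1}+h^{-1}\|y^{1/2}G\|_k<\infty\quad\text{for all }k.
\]
Then $\cL\zeta=R$, tested against all $\phi\in V$, has a unique flat solution $\zeta=\cL^{-1}R$ with $\zeta_t\in L^2(V)$. With $C_k$ independent of $\e$,
\begin{equation}\label{en}
\|(y+h)^{1/2}\zeta_t\|_k+h\|y^{1/2}D\zeta_t\|_k\le C_k\Lambda_k .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Existence.} For fixed $\e$, \eqref{lin} is a parabolic system for $\zeta_t$ in $V\subset L^2(\rho_0dx)\subset V'$. The viscous form satisfies G\aa rding's inequality by Lemmas \ref{Lkorn} and \ref{Lgeom}. The terms containing $\zeta=\int_{t_0}^t\zeta_t$ are bounded on $V\times V$. Galerkin's method therefore gives a unique solution with zero data. The right side is flat and the coefficients have bounded conormal derivatives. Difference quotients, first in $t$ and then along the flows of the $Z_j$, show that $\zeta$ is flat and that $Z^\alpha\zeta_t\in L^2(V)$ for all $\alpha$. It remains to prove the uniform bound.

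\emph{Step 2. Change of unknown.} By \eqref{tilde}, $P_\eta-P_{\tilde\eta}$ has the form $\int O(\e y)D\zeta\,D\phi$. We integrate by parts twice in the term $\tr(\tilde\nabla\zeta\tilde\nabla\phi)$. There are no boundary terms, since $\tilde\rho^2$ vanishes to second order on $\Gamma$. The result is
\[
P_{\tilde\eta}(\zeta,\phi)=2\int\big[\tilde\nabla\cdot(\tilde\rho\zeta)\,\tilde\nabla\cdot(\tilde\rho\phi)+\tilde\rho\,\tilde\nabla^2\tilde\rho(\zeta,\phi)\big]\tilde J\,dx .
\]
Put $\zeta=\tilde FY$ and $\phi=\tilde FX$. Piola's identity gives $\tilde J\,\tilde\nabla\cdot(\tilde\rho\zeta)=\cD Y$.

Call a bilinear form a \emph{$V$-form} if it can be written as
\[
\int O(y+h)\,YX+O(hy)(DY\,X+Y\,DX)+O(\e y)\,DY\,DX .
\]
Such forms are uniformly bounded on $V\times V$. By \eqref{tilde},
\begin{equation}\label{abs}
\langle\cL\zeta,\phi\rangle=\mathfrak m(Y_{tt},X)+\mathfrak a(Y_t,X)+\mathfrak b(Y,X)+\mathfrak c(Y,X),
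\end{equation}
where $\mathfrak a,\mathfrak b$ are $V$-forms and
\[
\mathfrak m(Y,X)=\int\rho_0\,\tilde FY\cdot\tilde FX,\qquad \mathfrak c(Y,X)=2\int\tilde J^{-1}\cD Y\,\cD X .
\]
Lemma \ref{Lkorn}, the bound $hD\tilde F=O(1)$ and \eqref{V} give
\begin{equation}\label{gar}
\mathfrak a(X,X)\ge C^{-1}\|X\|_V^2-C\|y^{1/2}X\|^2 .
\end{equation}

\emph{Step 3. The right side.} In the collar, $n_*\cdot\tilde FX=(n_*\cdot\tilde q)X^y+O(y+h)X^s$. Let
\[
\psi=\int_y^{2y_0}R_2\,(n_*\cdot\tilde q)\,\frac{dy'}{y'} ,
\]
extended by zero. Hardy's inequality gives $\|\psi\|_{k+1}\lesssim\|R_2\|_{k+1}$. Since $\cD X=\partial_y(yX^y)+y\partial_sX^s$,
\[
\int R_2(n_*\cdot\tilde q)X^y=\int\psi\,\cD X+\int y\psi_sX^s .
\]
Consequently $\langle R,\tilde FX\rangle=\int(G_0\cdot X+G_1:DX+\psi\,\cD X)$, with
\[
\|(y+h)^{-1/2}G_0\|_k+h^{-1}\|y^{-1/2}G_1\|_k+\|\psi\|_{k+1}\lesssim\Lambda_k .
\]

\emph{Step 4. Commutation.} For a spatial field $Z=Z_j$ define
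\[
Z^\sharp Y=[Z,Y]+\rho_0^{-1}\dv_x(\rho_0Z)\,Y .
\]
Because $Z$ is tangent to $\Gamma$, the operator $Z^\sharp$ differs from $Z$ by a matrix that is smooth on $\overline\Omega$. A direct computation gives
\begin{equation}\label{lie}
\cD Z^\sharp Y=(Z+\dv_xZ)\cD Y .
\end{equation}
Integration by parts along $Z$ produces no boundary term. For each form $\mathfrak f$ in \eqref{abs} it yields
\[
\mathfrak f(Y,Z^\sharp X)=-\mathfrak f(Z^\sharp Y,X)+\mathfrak f'(Y,X),
\]
where $\mathfrak f'$ is of the same type as $\mathfrak f$. That is, $\mathfrak m'=\int O(y)YX$, the forms $\mathfrak a',\mathfrak b'$ are $V$-forms, and, by \eqref{lie}, $\mathfrak c'=\int O(1)\cD Y\,\cD X$. Differentiation in $t$ also preserves these types.

Let $Y^\alpha$ be obtained by applying $|\alpha|$ of the operators $\partial_t,Z_j^\sharp$ to $Y$. Then $Y^\alpha$ solves an equation whose left side is \eqref{abs}. Its right side consists of terms as in Step 3, with at most $|\alpha|$ conormal derivatives on $G_0,G_1,\psi$, and of terms
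\[
\mathfrak m'(Y^{\alpha'}_{tt},X),\quad \mathfrak a'(Y_t^{\alpha'},X),\quad \mathfrak b'(Y^{\alpha'},X),\quad \mathfrak c'(Y^{\alpha'},X),\qquad|\alpha'|<|\alpha| .
\]

\emph{Step 5. The energy inequality.} Set
\[
E(t)=\sum_{|\alpha|\le k}\Big(\|y^{1/2}Y_t^\alpha(t)\|^2+\|\cD Y^\alpha(t)\|^2+\int_{t_0}^t\|Y_t^\alpha\|_V^2\Big).
\]
Recall that $Y$ is flat and that $\partial_t$ is one of the commuted operators. Hence, for $|\alpha|\le k$ and $|\alpha'|<k$,
\[
\|Y^\alpha\|_V^2+\|Y_t^{\alpha'}\|_V^2+\|y^{1/2}Y_{tt}^{\alpha'}\|^2+\|\cD Y_t^{\alpha'}\|^2\lesssim E(t),\qquad \|\cD Y^{\alpha'}\|^2\lesssim\int_{t_0}^tE .
\]
Take $X=Y_t^\alpha$ and integrate in time. The forms $\mathfrak m$ and $\mathfrak c$, together with \eqref{gar}, control $E(t)$ up to $C\int_{t_0}^tE$. In the terms with $\mathfrak c'$ and $\psi$ we integrate by parts in time, which replaces $\cD Y_t^\alpha$ by $\cD Y^\alpha$. The term with $\psi$ then uses $\|\psi\|_{k+1}$. By the displayed bounds and Young's inequality, every remaining term is at most $\delta E(t)+C_\delta(\int_{t_0}^tE+\Lambda_k^2)$, for any $\delta>0$. Gronwall's lemma gives $E\lesssim\Lambda_k^2$. Since $\tilde F$ and $hD\tilde F$ are $O(1)$, \eqref{en} follows.
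\end{proof}

\section{Pointwise Estimates for the Linearized Problem}\label{S6}

A dot denotes the variation of a quantity in the direction $\zeta$. From \eqref{flux},
\begin{equation}\label{dflux}
\begin{aligned}
y^{-1}b^2\,n\cdot\dot\Phi&=\e\nu\dot b_t+\Big(\frac{2y}{\ell b}+O(\e)\Big)\dot b+O(y+\e)(\zeta_s,\zeta_{st}),\\
y^{-1}b^2\,\tau\cdot\dot\Phi&=\e\mu\ell\dot\sigma_t+O(\e)\dot b+O(y+\e)\zeta_s .
\end{aligned}
\end{equation}
Also $\dot\Psi=O(y(y+\e))(D\zeta,D\zeta_t)$ and $\zeta_y=\dot\sigma p+\dot bn+O(1)\zeta_s$.

\subsection{A sharp estimate}
Put $W_1=W(1+h/y)^{1/2}$.

\begin{proposition}\label{Ppt}
If $\eta$ is admissible and $R\in\cR(M,K)$, then $\zeta=\cL^{-1}R$ satisfies
\[
\zeta\in\cX(K),\qquad \zeta=O(MW_1),\qquad \|y^{1/2}\zeta\|_k\le C_kM\e\ \text{ for all }k.
\]
\end{proposition}

\begin{proof}
The last bound follows from \eqref{en}. By \eqref{en} and \eqref{sob} we have $\zeta=O(MW_1)$ and $D\zeta=O(Mh/y)$. Using the first estimate for $y\ge h$ and the second for $y\le h$, we get
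\begin{equation}\label{rough}
D\zeta=O(MW/y),\qquad \dot\Psi=O(M(y+\e)W).
\end{equation}
In the collar the equation reads
\[
\partial_y\dot\Phi=y(\zeta_{tt}+2\nabla^2B\,\zeta)-\partial_s\dot\Psi-R .
\]
The right side is bounded, so $\dot\Phi$ has a limit at $y=0$. This limit is zero, because the test functions need not vanish on $\Gamma$.

Suppose that $\zeta=O(Kw)$, where $w=W_1$ or $w=W$. The right side above is then $O(K(y+\e)w)$, and integration gives $\dot\Phi=O(Ky(y+\e)w)$. The first line of \eqref{dflux} and Lemma \ref{Lode} give $\dot b=O(Kw)$. The second line gives $\dot\sigma=O(K(1+y/\e)w)$. Hence
\begin{equation}\label{boot}
n\cdot\zeta_y=O(Kw),\qquad \zeta_y=O\big(K(1+y/\e)w\big).
\end{equation}
We first take $w=W_1$. Since $\int_0^h(1+y/\e)W_1\,dy\lesssim h$, integration from $y=h$ shows that $\zeta=O(KW)$. So we may take $w=W$. Then $\zeta_y=O(K\omega)$, by \eqref{boot} for $y\le h$ and by \eqref{rough} for $y\ge h$. Finally $n-n_*=O(y+h)$, so \eqref{wts} and \eqref{boot} give $n_*\cdot\zeta_y=O(KW)$.
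\end{proof}

\subsection{An estimate without loss of derivatives}
For $k\ge4$ let
\[
N_k(v)=\|y^{1/2}v\|_{2k}+\sum_{|\alpha|\le k}\|Z^\alpha v\|_{L^\infty},\qquad [\zeta]_k=N_k(\zeta_t)+N_k(D\zeta_t).
\]
By Leibniz's rule, $N_k(v_1v_2)\le C_kN_k(v_1)N_k(v_2)$.

\begin{proposition}\label{Pcr}
Let $\eta$ be admissible and $\langle R,\phi\rangle=\int y(H\cdot\phi+G:D\phi)$, where $H,G$ are flat and have bounded conormal derivatives of all orders. Then
\[
[\cL^{-1}R]_k\le C_k\e^{-2}\big(N_k(H)+N_k(G)\big)\quad\text{for every }k\ge4.
\]
\end{proposition}

\begin{proof}
Let $\zeta=\cL^{-1}R$ and normalize $N_k(H)+N_k(G)=1$. Proposition \ref{Pen} bounds the integral part of $[\zeta]_k$ by $C\e^{-1}$. By \eqref{sob},
\begin{equation}\label{c1}
|Z^\alpha(H,G)|+\e|Z^\alpha(\zeta_t,D\zeta_t)|\lesssim y^{-1},\qquad|\alpha|\le2k-2 .
\end{equation}
This suffices for $y\ge\e$, so let $y\le\e$. As before,
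\[
\dot\Phi=y(G^y+I),\qquad I=\frac1y\int_0^y\big[y'(\zeta_{tt}+2\nabla^2B\,\zeta-H)-\partial_s(\dot\Psi-y'G^s)\big]dy',
\]
and \eqref{c1} gives $|Z^\alpha I|\lesssim\e^{-1}$ for $|\alpha|\le k+1$. Thus \eqref{dflux} becomes
\begin{equation}\label{c2}
\zeta_{yt}=O(1)(\zeta_y,\zeta_s,\zeta_{st})+O(\e^{-1})(G^y+I).
\end{equation}
Integrating \eqref{c1} from $y=\e$ shows that $|Z^\alpha\zeta_t|\lesssim\e^{-2}y^{-1/2}$ for $|\alpha|\le k+2$. Interpolating between the orders $k$ and $k+2$ on unit boxes in $(t,s,\log y)$ shows that $|Z^\alpha G|\lesssim y^{-1/2}$ for $|\alpha|\le k+1$. Gronwall's lemma in \eqref{c2} now gives $|Z^\alpha\zeta_{yt}|\lesssim\e^{-2}y^{-1/2}$ for $|\alpha|\le k+1$. This is integrable in $y$, so $|Z^\alpha\zeta_t|\lesssim\e^{-2}$ for $|\alpha|\le k+1$. A second use of \eqref{c2} gives $|Z^\alpha\zeta_{yt}|\lesssim\e^{-2}$ for $|\alpha|\le k$.
\end{proof}

\section{Proof of Theorem \ref{T1}: Existence}\label{S7}

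\subsection{The Newton step}

\begin{lemma}\label{Lnewt}
Let $\eta$ be admissible, let $\cN_\e(\eta)\in\cR(M,K)$, and let $\zeta=-\cL^{-1}\cN_\e(\eta)$. Then $\eta+\zeta$ is admissible and
\[
\cN_\e(\eta+\zeta)\in\cR\big(K^2h^{1/2},\,K\max(M,h^{1/2})\big).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{Ppt}, $\eta+r\zeta$ is admissible, uniformly for $0\le r\le1$. Dots now denote derivatives in $r$. The new residual is $\int_0^1(1-r)\ddot\cN_\e\,dr$, and it is flat.

The quantities $\ell,\tau,n$ depend only on $p$, while $b=q\cdot n$ and $\sigma=q\cdot p/\ell^2$ are linear in $q$. Since $n=n_*+O(y+h)$, we obtain
\begin{gather*}
\dot\ell,\dot\tau,\dot n,\dot b=O(KW),\qquad \dot q,\dot\sigma=O(K\omega),\qquad \ddot\ell,\ddot\tau,\ddot n=O(K^2W^2),\\
\ddot\sigma=O(K^2W\omega),\qquad \ddot b=2\zeta_y\cdot\dot n+q\cdot\ddot n=O(\Pi+K^2W^2),
\end{gather*}
where $\Pi=K\omega\min(KW,MW_1)$. The normal part of \eqref{flux} does not contain $\sigma$. Its tangential part is linear in $\sigma_t$ and has the factor $\e y$. Therefore
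\[
\ddot\Phi=y(y+\e)\big[O(\Pi)\,n+O(K^2W^2)\big]+O(K^2\e yW\omega),\qquad \ddot\Psi=O\big(K^2(y^2W\omega+\e y\omega^2)\big).
\]
By \eqref{wts}, the last term of $\ddot\Phi$ and the error in replacing $n$ by $n_*$ are $O(K^2y(y+\e)W^2)$, and $\ddot\Psi=O(K^2(y+\e)W^2)$. The bottom contributes $O(K^2yW^2)$. Outside the collar all terms are $O(K^2\e^2)$. Hence
\[
\cN_\e(\eta+\zeta)=R_1+R_2n_*,\qquad R_1=O\big(K^2(y+\e)W^2\big),\qquad R_2=\chi\,O\big((y+\e)\Pi\big).
\]
Using $\Pi\le K^2W\omega$, we find
\begin{align*}
\|(y+h)^{-1/2}R_1\|_k&\lesssim K^2\e^2\|(y+h)^{-3/2}\|\lesssim K^2\e h,\\
\|R_2\|_k&\lesssim K^2\e^2\|(y+h)^{-2}\|\lesssim K^2\e h^{1/2}.
\end{align*}
Finally, $\omega W_1\lesssim W$ for $y\ge\e$, and $\omega\lesssim h$ for $y\le\e$. Thus $\Pi\lesssim K(M+h)W$, which together with $W\le h$ gives the pointwise bound.
\end{proof}

We start from Proposition \ref{Pres} and apply Lemma \ref{Lnewt} repeatedly. After $j\ge1$ steps we have $M\le h^{1/2}$ and $K=h^{(j-1)/2}$. So finitely many steps give an admissible $\eta^a$ with
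\begin{equation}\label{etaa}
\cN_\e(\eta^a)\in\cR(\e^4,\e^4),\qquad \|y^{1/2}(\eta^a-\eta^{(0)})\|_k\le C_k\e\quad\text{for all }k.
\end{equation}

\subsection{Convergence to an exact solution}
Let $\cL$ be the linearization at $\eta^a$, and fix a large integer $k'$, depending on the $k$ of Theorem \ref{T1}. By \eqref{weak},
\[
\cN_\e(\eta^a+\zeta)=\cN_\e(\eta^a)+\cL\zeta+Q(\zeta),\qquad \langle Q(\zeta),\phi\rangle=\int y\big(H(\zeta)\cdot\phi+G(\zeta):D\phi\big).
\]
Here $H$ and $G$ are smooth functions of $(\zeta,D\zeta,D\zeta_t)$ near zero. They vanish to second order and their coefficients are $O(1)$. For flat $\zeta,\zeta'$ that are small in $[\,\cdot\,]_{k'}$, it follows that
\[
N_{k'}\big(H(\zeta)-H(\zeta')\big)+N_{k'}\big(G(\zeta)-G(\zeta')\big)\le C\big([\zeta]_{k'}+[\zeta']_{k'}\big)[\zeta-\zeta']_{k'} .
\]
Put $\zeta_0=-\cL^{-1}\cN_\e(\eta^a)$ and $\zeta_{j+1}=\zeta_0-\cL^{-1}Q(\zeta_j)$. Proposition \ref{Ppt} gives $\zeta_0\in\cX(\e^4)$, so $[\zeta_0]_{k'}\le C\e^4$. Proposition \ref{Pcr} holds at every order, so for fixed $\e$ each iterate has bounded conormal derivatives of all orders, as does its gradient. That proposition therefore applies at each step. For small $\e$, induction gives
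\[
[\zeta_j]_{k'}\le\e^3,\qquad [\zeta_{j+1}-\zeta_j]_{k'}\le C\e\,[\zeta_j-\zeta_{j-1}]_{k'} .
\]
The limit $\eta^\e=\eta^a+\lim\zeta_j$ solves \eqref{lag} in the weak form \eqref{weak}, with the data of $\bar\eta$ at $t_0$. By \eqref{etaa},
\begin{equation}\label{struct}
\eta^\e=\eta^{(0)}+\zeta^\e,\qquad \zeta^\e\in\cX(1),\qquad \|y^{1/2}\zeta^\e\|_{k'}\le C\e,
\end{equation}
where the bounds defining $\cX(1)$ now hold up to the order $k'$. This gives \eqref{main}. The proof of Lemma \ref{Lgeom} shows that $\eta^\e(t,\cdot)$ is an embedding.

\subsection{Regularity up to the boundary}
Fix $\e$ and write $\eta=\eta^\e$. Integrating \eqref{collar} from $y=0$ gives
\[
I:=\frac\Phi y=\frac1y\int_0^yy'H\,dy',\qquad H=\eta_{tt}+2\nabla B-f-\partial_s(\Psi/y).
\]
Hence $\partial_yI=H-\int_0^1rH(ry)\,dr$. Here $\Psi/y$ is a smooth function of $(y,F,F_t)$. By \eqref{flux}, $q_t$ is a smooth function of $(y,p,p_t,q,I)$.

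Suppose that $\partial_y^iF$, for $i\le j$, has bounded derivatives in $(t,s)$ up to some order $l$. Then $\partial_y^{j+1}I$, $\partial_y^{j+1}p=\partial_s\partial_y^jq$ and $\partial_y^{j+1}p_t$ have bounded derivatives in $(t,s)$ up to the order $l-2$. The same holds for $\partial_y^{j+1}q$, which solves a linear ordinary differential equation in $t$ with smooth initial value. By induction, $\eta\in C^k([t_0,T]\times\overline\Omega)$ if $k'$ is large enough. Finally $I=0$ at $y=0$, which is \eqref{bc}.

\section{Proof of Theorem \ref{T1}: Uniqueness}\label{S8}

Let $\xi$ be the difference of two classical solutions with the same data and the same $\e$. Subtract their weak forms \eqref{weak} and take $\phi=\xi_t$. By Lemma \ref{Lkorn} and Young's inequality,
\[
\frac d{dt}\|\rho_0^{1/2}\xi_t\|^2+c\|\rho_0^{1/2}D\xi_t\|^2\le C\big(\|\rho_0^{1/2}\xi_t\|^2+\|\rho_0^{1/2}\xi\|^2+\|\rho_0^{1/2}D\xi\|^2\big),
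\]
where $c,C>0$ depend on $\e$ and on the two solutions. Since $\xi=\int_{t_0}^t\xi_t$, Gronwall's lemma gives $\xi=0$. This completes the proof of Theorem \ref{T1}.\qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S9}

\subsection{Reduction to Theorem \ref{T1}}
If the data are compatible, we apply Theorem \ref{T1} with $t_0=0$ and $f=0$.

Otherwise, extend $\bar\eta$ to small negative times as a smooth family of embeddings. Reparametrize the negative times so that the extension is defined on $[-1,T]$ and is independent of $t$ near $t_0=-1$. Define $f=\bar\eta_{tt}+2\bar\nabla\bar\rho+2(\nabla B)(\bar\eta)$. This force is smooth, vanishes for $t\ge0$, and gives $\cN_0(\bar\eta)=0$. Near $t_0$ the map $\bar\eta$ solves \eqref{lag} for every $\e$, so its data at $t_0$ are compatible. We apply Theorem \ref{T1} on $[-1,T]$ and restrict $\eta^\e$ to $[0,T]$.

In both cases $\rho^\e\circ\eta^\e=\rho_0/J^\e$ and $u^\e\circ\eta^\e=\eta^\e_t$ define a classical solution of \eqref{sv} on $[0,T]$. We take $k$ large, and in this section $O(\cdot)$ refers to a sufficiently large finite number of conormal derivatives. Put $\xi=\eta^\e-\bar\eta$. By \eqref{beta} and \eqref{struct},
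\begin{equation}\label{xi}
\xi=O(W),\qquad n_*\cdot\xi_y=b_*(\beta-1)+O(W),\qquad n_*\cdot\xi=O(\e L),
\end{equation}
where the last two estimates hold in the collar. The third follows from the second by integration.

\subsection{Uniform bounds and convergence}
The Lipschitz bounds and the estimate of $u^\e-\bar u$ follow from \eqref{main}. On $\Gamma$ we have $|\nabla\rho^\e|=1/(\ell b^2)$, and \eqref{pb} gives $\ell=\ell_*+O(h)$ and $b=b_*\beta+O(h)$. By \eqref{ric}, $\beta=\exp(-\nu^{-1}\int_{t_0}^tg_n)$ at $y=0$. This proves the lower bound for $|\nabla\rho^\e|$. It also proves Theorem \ref{T3}(iii), with $A_0=\exp(2\nu^{-1}\int_{t_0}^0g_n)$.

Let $\bar\rho_1$ be a smooth extension of $\bar\rho$ that is negative just outside the wet region. By \eqref{pb}, $y(J^\e-\bar J)=O(\e)$. Taylor's formula and \eqref{xi} give
\[
(\rho^\e-\bar\rho_1)\circ\eta^\e=\rho_0(1/J^\e-1/\bar J)-\bar\nabla\bar\rho\cdot\xi+O(W^2)=O(\e L).
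\]
This bounds $\rho^\e-\bar\rho$ in $\Omega^\e(t)$. It also shows that $\partial\Omega^\e(t)$ does not meet the connected set $\{\bar\rho>C\e|\log\e|\}$. That set meets $\Omega^\e(t)$, so it is contained in $\Omega^\e(t)$. Hence $\bar\rho\le C\e|\log\e|$ outside $\Omega^\e(t)$, and Theorem \ref{T2} is proved.

\subsection{The velocity}
Set $\kappa=\ell_*b_*\theta_t$. For $t\ge0$, equation \eqref{theta} reads $\partial_t(\ell_*\kappa/b_*)=\ell_*g_\tau/b_*$, which is \eqref{kappa}. Let
\[
U=(u^\e-\bar u)\circ\eta^\e=\xi_t-(\nabla\bar u)\xi+O(W^2).
\]
Since $(\nabla\bar u)\bar p=\bar p_t$, the contribution of $\xi^{\rm sh}$ to $U$ is $\varphi_t\bar p$. By \eqref{struct} and $\xi^{\rm in}=O(\e L)$,
\begin{equation}\label{U}
\sup_t\|y^{1/2}(U-\chi W\theta_t\,p_*)\|\le C\e .
\end{equation}
We have $\int y\chi^2W^2dy=\e^2(\frac12|\log\e|+O(1))$, and \eqref{g} gives $\ell_*^2\theta_t^2\,ds=\kappa^2|\nabla\bar\rho|\,dl$. This proves the asymptotic formula in (i).

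If $\kappa(t,\cdot)\not\equiv0$, restrict \eqref{U} to $y\le Ah$, where $A$ is a large constant. We obtain
\[
CAh\|U(t)\|_{L^\infty}\ge\e\big(c\sqrt{\log A}-C\big)
\]
with $c>0$ independent of $A$. Fixing $A$ large enough proves the lower bound in (i).

\subsection{The shoreline}
Since $|\xi|^2\lesssim\e$, the signed distance in (ii) equals $n_*\cdot\xi|_{y=0}+O(\e)$.

In the region $h\le y\le y_0$ the map $\xi$ satisfies \eqref{hyp}. Write $\xi=\bar FY$ as in Lemma \ref{Leuler}. There $F-\bar F=O(h/y)$, so the viscous part of $\partial_y\Phi+\partial_s\Psi$ equals $\e b_*^{-1}(g_nn_*+g_\tau\tau_*)+O(\e\fe)$. For $t\ge0$, Lemma \ref{Leuler} therefore gives
\[
n_*\cdot\big(\bar FY_{tt}+2\bar F_tY_t+2\bar\nabla\varrho\big)=\frac{\e g_n}{b_*y}+O(\e\fe/y).
\]
By \eqref{xi},
\[
\varrho=-\frac{n_*\cdot\xi}{\ell_*b_*^2}+O(\e),\qquad n_*\cdot\bar\nabla\varrho=\frac{\varrho_y}{b_*}+O(\e L).
\]
Moreover $Y=\varphi\partial_s+\bar F^{-1}\zeta^\e+O(\e L)$, $n_*\cdot\bar p=O(y)$ and $n_*\cdot\bar p_t=\ell_*\varpi+O(y)$. It follows that
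\[
\Big|\varrho_y-\frac\e{2y}(g_n-2\varpi\kappa)\Big|\lesssim\frac{\e\fe}y+\sum_{j\le2}|\partial_t^j\zeta^\e| .
\]
The integral of the right side over $(h,y_0)$ is at most $C\e|\log\e|^{1/2}$. For the last term this follows from the Cauchy--Schwarz inequality, \eqref{struct} and the Sobolev inequality in $(t,s)$. Since $\varrho=O(\e)$ at $y=y_0$, we obtain
\[
n_*\cdot\xi|_{y=h}=\tfrac14\ell_*b_*^2(g_n-2\varpi\kappa)\,\e|\log\e|+O(\e|\log\e|^{1/2}).
\]
On $0\le y\le h$, \eqref{xi} and \eqref{beta} give
\[
n_*\cdot\xi|_{y=0}-n_*\cdot\xi|_{y=h}=-b_*\int_0^h(\beta-1)\,dy+O(\e)=\tfrac14\ell_*b_*^2g_n\,\e|\log\e|+O(\e).
\]
Adding the last two formulas and using $\ell_*b_*^2=|\nabla\bar\rho|^{-1}$ proves (ii). This completes the proof of Theorem \ref{T3}.\qed

\end{document}
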